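\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\Prob{\mathrm{P}}
\def\mG{\mathcal{G}}
\def\mP{\mathcal{P}}
\def\rd{\mathrm{d}}
\def\R{\mathbb{R}}
\def\Ind{\mathbb{I}}
\def\bPhi{\bar\Phi}
\def\op{o_{\mathrm{P}}(1)}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\E}{E}

\title{Posterior predictive p-values are almost conservative,\\ whatever the prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A posterior predictive p-value can fall below $\alpha$ with probability $2\alpha$, yet in practice these p-values are usually found to be conservative. The standard explanation requires a regular parametric model and a smooth prior. This article removes both requirements. For independent and identically distributed observations and an asymptotically linear discrepancy, we show that the possible limiting distributions are exactly those generated by a single normal observation with an arbitrary prior on its mean. This holds for every prior and every model, parametric or not, whose densities are almost everywhere continuous in the observation. For a completely arbitrary model it holds along a set of sample sizes of density one. We deduce that the asymptotic false rejection rate is at most $\alpha+\alpha^3$ for $\alpha\le 0.05$. The worst case always exceeds $\alpha$, but only by $\alpha^{9/2+2\sqrt2+o(1)}$ as $\alpha\to0$. The results extend to discrepancies involving latent variables and to improper priors. Two examples show that the factor of two returns if either continuity or linearity is dropped.
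\end{abstract}

\section{Introduction}

A routine way to criticise a Bayesian model is to compare the data with replicates simulated from the fitted model \citep{rubin84, meng94, gelman96}. Given a discrepancy $f$, the comparison is summarised by the \emph{posterior predictive p-value}
\begin{equation}
P=\Prob\{f(D^*,\theta)\ge f(D,\theta)\mid D\}, \label{eq:ppp}
\end{equation}
in which $D$ is the dataset, $\theta$ is drawn from its posterior, and $D^*$ is a new dataset drawn from the model at $\theta$. To act on a small value of $P$, one has to know how often small values occur when the model is right.

There are two classical answers. The first makes no assumptions. When $\theta$ is drawn from the prior, and in the absence of ties, $P$ is smaller than a uniform variable in the convex order, so that $\Prob(P\le\alpha)\le2\alpha$ \citep{meng94}. The constant is sharp \citep{dahl06}, and \citet{rdl14} proved that every distribution below the uniform in this order belongs to some posterior predictive p-value. Later general guarantees retain the factor of two \citep{wang24, barber26}, unless the replicates are nearly independent of the data \citep[Theorem 2]{barber26}. The second answer concerns regular parametric models with smooth priors. There, for asymptotically normal statistics, \citet{robins00} showed that $P$ is asymptotically distributed as $\Phi(\sigma\xi)$, where $\xi$ is standard normal, $\Phi$ is its distribution function and $\sigma\le1$. No correction is then needed. \citet{shen25} treat the Kolmogorov--Smirnov statistic, again in parametric models.

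Many models in use fall between these answers. With a nonparametric prior, the posterior of even a linear functional need not be asymptotically normal \citep{rivoirard12}, and the regular theory does not apply. \citet{rdl14} expected that complex models would display the whole range of behaviour allowed by the convex order. They singled out, as a main goal for future work, the identification of simple classes of models and tests for which the bound can be lowered.

This article shows that there is such a class, and that it is defined almost entirely by the test. If the discrepancy behaves like an average of independent terms then, in large samples, a nominal level of $5\%$ gives a false rejection rate of at most $5.0125\%$. The prior is arbitrary, the parameter can be infinite-dimensional, and nothing beyond measurability is assumed about how the likelihood depends on it. We also determine exactly which limiting distributions are possible (Theorem~\ref{thm:main}), and the order of the worst-case excess over the nominal level, which is minute but not zero (Theorem~\ref{thm:size}).

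The proof does not approximate the posterior, which under these assumptions may have no limit. Instead it perturbs the data. Deleting slightly more than $\sqrt n$ observations, with a small bias, shifts the standardised discrepancy by a chosen amount, and changes the likelihood just as a shift in a normal mean would. The deletion can be done without knowing $\theta$. It therefore exhibits a normal location model inside the original one.

Some of the tools are borrowed. The likelihood expansion is the usual one from local asymptotic normality. The value of a few extra observations was studied by \citet{lecam74}, and the padding device in Lemma~\ref{lem:stable}(a) is a form of the sample amplification of \citet{axelrod22}. Lemma~\ref{lem:stable}(c) averages over the amount of data, in the spirit of \citet{montanari08}. A related line of work gives conditions under which the scaled difference between the empirical and predictive distributions converges \citep{berti09}. Here no convergence is assumed, and all the limit points are described.

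Three limitations should be kept in mind. The results are asymptotic. The observations are independent and identically distributed given $\theta$, which covers regression with random covariates but not time series. Finally, as in \citet{meng94}, error rates are averaged over $\theta$. The average may be taken under any distribution dominated by the prior (Corollary~\ref{cor:improper}), but we make no claim at an individual $\theta$.

Section~\ref{sec:main} contains the main theorems, the reduction to the normal model, and two examples in which the $2\alpha$ bound is reached. Section~\ref{sec:ext} treats models that grow with the sample size, latent variables and improper priors. The longer calculations are in the Appendix.

\section{Main results}\label{sec:main}

Let $\theta$ have prior $\pi$ on any measurable space. Given $\theta$, let $X_1,X_2,\ldots$ be independent with distribution $F_\theta$ on a Polish space, and put $D_n=(X_1,\ldots,X_n)$. For a discrepancy $f_n$, define
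\[
Q_n=\Prob\{f_n(D_n^*,\theta)\ge f_n(D_n,\theta)\mid\theta,D_n\},\qquad P_n=\E(Q_n\mid D_n),
\]
so that $P_n$ is the p-value \eqref{eq:ppp}. Probabilities refer to the joint distribution of $\theta$ and the data unless otherwise indicated. We write $Fg=\int g\,\rd F$ and $\bPhi=1-\Phi$. The standard normal density is $\varphi$, and $\xi$ always denotes an independent standard normal variable.

We call the discrepancy \emph{asymptotically linear} if, for $\pi$-almost every $\theta$, there are constants $a_n(\theta)$ and $b_n(\theta)>0$ such that, under $F_\theta$,
\[
\frac{f_n(D_n,\theta)-a_n(\theta)}{b_n(\theta)}=Z_n+\op,\qquad Z_n=\frac1{\sqrt n}\sum_{i=1}^n\psi_\theta(X_i),
\]
where $F_\theta\psi_\theta=0$, $F_\theta\psi_\theta^2=1$, and $\psi_\theta(x)$ is a measurable function of $(F_\theta,x)$. The last requirement says that the influence function is identified, although $\theta$ need not be. No uniformity in $\theta$ is asked for. Under their usual non-degeneracy conditions, the definition covers sample moments, quantiles and correlations, the proportion of zeros, the deviance, and the sum of squared standardised residuals. By the central limit theorem, it implies
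\begin{equation}
Q_n=\bPhi(Z_n)+\op. \label{eq:linear}
\end{equation}

We say that the model has \emph{continuous densities} if there is a $\sigma$-finite measure $\lambda$ such that each $F_\theta$ has a $\lambda$-density which is continuous at $F_\theta$-almost every point. This concerns the observation, not the parameter. It holds for every model on a countable discrete space, and it allows jumps and supports that move with $\theta$.

The simplest problem of this kind has a single observation $X=\vartheta+\xi$, a prior $\nu$ on $\vartheta\in\R$, and discrepancy $X$. Its p-value is $p_\nu(X)$, where
\[
p_\nu(x)=\frac{\int\bPhi(x-\vartheta)\varphi(x-\vartheta)\,\nu(\rd\vartheta)}{\int\varphi(x-\vartheta)\,\nu(\rd\vartheta)}.
\]
Let $\mG$ be the weak closure of the set of distributions of $p_\nu(X)$, as $\nu$ ranges over all priors. Normal priors give the distributions of $\Phi(\sigma\xi)$ found by \citet{robins00}. By a \emph{limit law} of $P_n$ we mean the weak limit of its distribution along some subsequence.

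\begin{theorem}[The limit laws of posterior predictive p-values]\label{thm:main}
Let the discrepancy be asymptotically linear and let the prior be arbitrary.
\begin{enumerate}
\item[(a)] If the model has continuous densities, every limit law of $P_n$ belongs to $\mG$.
\item[(b)] For any model, there is a set of integers of density one along which every limit law of $P_n$ belongs to $\mG$.
\end{enumerate}
Conversely, for the model $N(\theta,1)$ with the sample mean as discrepancy, there is a single prior under which every member of $\mG$ is a limit law of $P_n$.
\end{theorem}

\begin{theorem}[The worst-case error rate]\label{thm:size}
Let $c(\alpha)=\sup\{\mP([0,\alpha]):\mP\in\mG\}$. Then
\begin{enumerate}
\item[(a)] $c(\alpha)\le\alpha+\alpha^3$ for $0<\alpha\le0.05$;
\item[(b)] $c(\alpha)>\alpha$ for $0<\alpha<1/2$;
\item[(c)] $c(\alpha)=\alpha+\alpha^{9/2+2\sqrt2+o(1)}$ as $\alpha\to0$.
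\end{enumerate}
\end{theorem}

Reflecting the prior shows that $\mG$ is invariant under $p\mapsto1-p$. The portmanteau theorem then gives the practical conclusion, for both tails.

\begin{corollary}\label{cor:size}
For a model with continuous densities, any prior, an asymptotically linear discrepancy and $0<\alpha\le0.05$,
\[
\limsup_{n\to\infty}\Prob(P_n\le\alpha)\le\alpha+\alpha^3,\qquad \limsup_{n\to\infty}\Prob(P_n\ge1-\alpha)\le\alpha+\alpha^3.
\]
For an arbitrary model, the same is true along a set of sample sizes of density one.
\end{corollary}

\subsection{A normal location model inside every model}

Distances between distributions on $[0,1]$ are measured in the Wasserstein metric $W_1$, which metrises weak convergence, and $\|\cdot\|$ is the $L^2$ norm. We begin with two elementary lemmas.

\begin{lemma}\label{lem:perturb}
Let $q$ be a function of $(\theta,D)$ with values in $[0,1]$.
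\begin{enumerate}
\item[(a)] Let $p$ and $p'$ be the versions of $\E(q\mid D)$ under two joint distributions that are within $\eta$ in total variation. Then $\E|p-p'|\le4\eta$ under either distribution, and the respective distributions of $p$ and $p'$ are within $5\eta$ in $W_1$.
\item[(b)] If a random variable $J$ agrees with a function $\hat J$ of $D$ with probability $1-\eta$, then $\|\E(q\mid D,J)-\E(q\mid D)\|^2\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m,m'$ are the two densities of $D$, then $m|p-p'|\le|mp-m'p'|+|m-m'|$, and each term on the right integrates to at most $2\eta$. Changing the distribution of $D$ costs a further $\eta$. For (b), $\E(q\mid D)$ is the best approximation to $\E(q\mid D,J)$ by a function of $D$, and substituting $\hat J$ for $J$ gives an approximation with squared error at most $\eta$.
\end{proof}

\begin{lemma}\label{lem:G}
$\mG$ is closed under mixtures, and the distributions arising from finitely supported priors are dense in it.
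\end{lemma}

\begin{proof}
Translating $\nu$ does not change the distribution of $p_\nu(X)$. Mix two priors after translating them far apart. The component can then be read from $X$ with probability close to one, so by Lemma~\ref{lem:perturb}(b) the two distributions of the p-value are, in the limit, mixed in the same proportions. Thus $\mG$ is convex. Being compact, it contains all mixtures of its members. Next, let $\vartheta'$ be a finitely valued function of $\vartheta$ that is close to $\vartheta$ in probability. Then $(\vartheta,\vartheta+\xi)$ and $(\vartheta,\vartheta'+\xi)$ are close in total variation. Since $\bPhi$ is Lipschitz, Lemma~\ref{lem:perturb}(a) gives the second claim.
\end{proof}

For the reduction itself we allow the model, the prior and $\psi_\theta$ to depend on $n$, still with $F_\theta\psi_\theta=0$ and $F_\theta\psi_\theta^2=1$. Linearity then takes the following form.
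\begin{enumerate}
\item[(L)] Equation \eqref{eq:linear} holds, and the variables $\psi_\theta(X_1)^2$ are uniformly integrable over $n$. For some $k=o(n)$ there is a function $\hat\psi$, computed from $D_k$, such that $F_\theta(\hat\psi-\psi_\theta)^2=\op$.
\end{enumerate}
We call $D_k$ the \emph{pilot sample}. Under (L), Lindeberg's theorem shows that $Z_n$ is asymptotically standard normal. For a sequence $x$ of any finite length, write $Z(x)=n^{-1/2}\sum_i\psi_\theta(x_i)$, and let
\[
v_n(m)=\big\|\E[\bPhi\{Z(D_m)\}\mid D_m]\big\|^2 .
\]
When $m/n\to1$, this is essentially the second moment of the p-value based on $m$ observations. Our second condition is that it does not jump at $n$.
\begin{enumerate}
\item[(S)] There are integers $\ell=o(n)$ with $\ell/\sqrt n\to\infty$ and $v_n(n+\ell)\le v_n(n-\ell)+o(1)$.
\end{enumerate}

\begin{theorem}\label{thm:reduction}
Along any sequence of sample sizes for which (L) and (S) hold, the distance from the distribution of $P_n$ to $\mG$ tends to zero.
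\end{theorem}

\begin{proof}
Write $F=F_\theta$ and $\psi=\psi_\theta$. Choose $B\to\infty$ with $B\sqrt n=o(\ell)$, so that $B=o(\sqrt n)$. Let $g$ be $\hat\psi$ clipped to $[-B,B]$. By (L), $F(g-\psi)^2=\op$, and hence $Fg\to0$, $Fg^2\to1$ and $F(g\psi)\to1$ in probability.

\emph{Step 1: biased deletion.} Fix $h\in\R$. For large $n$, define a random map $T_h$ on sequences of length $m\in\{n,n+\ell\}$ as follows. Keep the pilot sample. Delete each later entry $x$, independently, with probability
\[
\frac{|h|B-hg(x)}{\sqrt n+|h|B}.
\]
Return the first $m-\ell$ entries that remain. Whatever the input, the probability of more than $\ell$ deletions is at most $2|h|Bm/(\ell\sqrt n)\to0$. In that event, which we ignore from now on, return the first $m-\ell$ entries of the input. The map does not use $\theta$. We claim that
\begin{equation}
Z(T_hD_m)=Z_n+h+\op. \label{eq:shift}
\end{equation}
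Let $\Delta_i$ indicate the deletion of $X_i$, and let $\tau\in[m-\ell,m]$ be the index of the last entry returned. Then
\[
Z(T_hD_m)=Z(D_\tau)-n^{-1/2}\sum_{k<i\le\tau}\psi(X_i)\Delta_i.
\]
Kolmogorov's maximal inequality gives $Z(D_\tau)=Z_n+\op$. Given $(\theta,D_k)$, the terms $\psi(X_i)\Delta_i$ are independent, with mean $-hF(g\psi)/(\sqrt n+|h|B)$ and variance at most $2|h|B/\sqrt n\to0$. A second use of the maximal inequality proves \eqref{eq:shift}.

\emph{Step 2: the effect on the likelihood.} Put $D^h=T_hD_{n+\ell}$, a dataset of size $n$. If the deletions are applied to the whole infinite sequence then, given $(\theta,D_k)$, the survivors after the pilot sample are independent, with $F$-density proportional to $\sqrt n+hg$. So, up to $o(1)$ in total variation, $(\theta,D^h)$ has density
\[
\Lambda_h=\prod_{i=k+1}^n\left(1+\frac{h\zeta_i}{\sqrt n+hFg}\right),\qquad \zeta_i=g(X_i)-Fg,
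\]
with respect to the distribution of $(\theta,D_n)$. Now $|\zeta_i|\le2B=o(\sqrt n)$. Given $(\theta,D_k)$, the variance of $n^{-1/2}\sum\{\zeta_i-\psi(X_i)\}$ is at most $F(g-\psi)^2$, and that of $n^{-1}\sum\zeta_i^2$ is at most $4B^2Fg^2/n$. Hence $n^{-1/2}\sum\zeta_i=Z_n+\op$ and $n^{-1}\sum\zeta_i^2=1+\op$. Expanding the logarithm,
\begin{equation}
\Lambda_h=\exp(hZ_n-h^2/2)+\op. \label{eq:lan}
\end{equation}
Both $\Lambda_h$ and its limit in distribution have mean one, so $\Lambda_h$ is uniformly integrable. In particular, events of vanishing probability for $(\theta,D_n)$ have vanishing probability for $(\theta,D^h)$, and this remains so when independent randomisation is added.

\emph{Step 3: deletion preserves the p-value.} Undo the shift by setting $D'=T_{-h}D^h$, which has size $n-\ell$. By Step 2, \eqref{eq:shift} with $m=n$ may be applied to $D^h$ in place of $D_n$. Therefore
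\[
Z(D')=Z(D^h)-h+\op=Z_n+\op.
\]
Up to $o(1)$ in total variation, the entries of $D'$ after the pilot sample are conditionally independent, with $F$-density proportional to $1-h^2g^2/n$. The $\chi^2$ divergence of this distribution from $F$ is at most $2h^4B^2Fg^2/n^2$ for large $n$, which is $o_{\mathrm P}(1/n)$. So $(\theta,D')$ and $(\theta,D_{n-\ell})$ are within $o(1)$ in total variation. With $Q=\bPhi(Z_n)$, these facts and Lemma~\ref{lem:perturb}(a) give
\[
\|\E(Q\mid D')\|^2=v_n(n-\ell)+o(1).
\]
Also $\|\E(Q\mid D_{n+\ell})\|^2=v_n(n+\ell)+o(1)$, because $Z(D_{n+\ell})=Z_n+\op$. The sequence $Q$, $D_{n+\ell}$, $D^h$, $D'$ is a Markov chain, so
\begin{align*}
\|\E(Q\mid D_{n+\ell})-\E(Q\mid D^h)\|^2&=\|\E(Q\mid D_{n+\ell})\|^2-\|\E(Q\mid D^h)\|^2\\
&\le\|\E(Q\mid D_{n+\ell})\|^2-\|\E(Q\mid D')\|^2\to0,
\end{align*}
by (S). This applies also to $h=0$, where $D^0=D_n$. Using \eqref{eq:linear}, we obtain for every $h$
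\begin{equation}
P_n=\E(Q\mid D^h)+\op. \label{eq:sufficient}
\end{equation}

\emph{Step 4: a random shift.} Fix $K\ge1$ and let $H$ be uniform on $[-K,K]$, independently of everything else. Put $Y=D^{-H}$ and $\vartheta=-Z(Y)$, a function of $(\theta,Y)$. By \eqref{eq:shift}, \eqref{eq:sufficient} and bounded convergence in $h$, we have $Z_n=H-\vartheta+\op$ and
\begin{equation}
P_n=\E\{\bPhi(H-\vartheta)\mid Y,H\}+\op. \label{eq:location}
\end{equation}
Let $\mu$ be the distribution of $(\theta,Y,H)$. Take densities with respect to the product of the distribution of $(\theta,D_n)$ and Lebesgue measure. By Step 2, $\mu$ is within $o(1)$ of the measure with density $\Ind(|h|\le K)\Lambda_{-h}/(2K)$. Let $\mu^*$ be the probability measure with density
\[
\Ind(|\vartheta|\le K)\,\frac{\varphi(h-\vartheta)}{C_n\varphi(\vartheta)},\qquad C_n=\E\frac{\Ind(|Z_n|\le K)}{\varphi(Z_n)}\to2K .
\]
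We have $\varphi(h-\vartheta)/\varphi(\vartheta)=\exp(h\vartheta-h^2/2)$. So, by \eqref{eq:lan} and uniform integrability, the two densities differ by $o(1)$ in $L^1$ on the set $\{|h|\le K,|\vartheta|\le K\}$. The $\mu^*$-probability of that set tends to
\[
\frac1{2K}\int_{-K}^K\int_{-K}^K\varphi(h-u)\,\rd h\,\rd u\ge1-\frac{\E|\xi|}{2K}.
\]
Hence $\mu$ and $\mu^*$ are within $1/(2K)+o(1)$ in total variation.

Under $\mu^*$, the variable $H-\vartheta$ is standard normal and independent of $(\theta,Y)$. The conditional expectation in \eqref{eq:location}, computed under $\mu^*$, is therefore exactly $p_\nu(H)$, where $\nu$ is the conditional distribution of $\vartheta$ given $Y$. Its distribution is a mixture over $Y$ of members of $\mG$, and lies in $\mG$ by Lemma~\ref{lem:G}. By Lemma~\ref{lem:perturb}(a), the distribution of $P_n$ is within $5/(2K)+o(1)$ of $\mG$. Finally, let $K\to\infty$.
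\end{proof}

\subsection{Stability in the sample size}

The next lemma shows that (S) holds if the extra observations can be faked, or if they carry little information. In any case, it holds for most $n$.

\begin{lemma}\label{lem:stable}
Under (L), either of the following implies (S).
\begin{enumerate}
\item[(a)] There is a probability measure $\hat R$, computed from the pilot sample, whose divergence $\chi^2=F_\theta(\rd\hat R/\rd F_\theta-1)^2$ is $\op$. (The divergence is infinite unless $\hat R\ll F_\theta$.)
\item[(b)] The mutual information $I(\theta;D_n)$ is $o(\sqrt n)$.
\end{enumerate}
Moreover, there is a universal constant $C$ with the following property.
\begin{enumerate}
\item[(c)] If the model, the prior and $\psi_\theta$ are the same for all $n\in[N,2N)$, and $\ell=\lfloor N^{2/3}\rfloor$, then $v_n(n+\ell)-v_n(n-\ell)\le N^{-1/24}$ for all but $CN^{23/24}$ of these $n$.
\end{enumerate}
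\end{lemma}

\begin{proof}
(a) Let $\ell/\sqrt n\to\infty$ so slowly that $\ell=o(n)$ and $\ell^2\chi^2/n=\op$. Put $\delta=4\ell/n$. Build a dataset $\tilde D$ of size $n+\ell$, starting with the pilot sample. Fill each later position with a draw from $\hat R$ with probability $\delta$, and otherwise with the next unused $X_i$. With probability tending to one, the number of draws from $\hat R$ is between $2\ell$ and $6\ell$, and then only $D_{n-\ell}$ is used. Given $(\theta,D_k)$, the later entries are independent with distribution $(1-\delta)F_\theta+\delta\hat R$, whose divergence from $F_\theta$ is $\delta^2\chi^2=o_{\mathrm P}(1/n)$. So $(\theta,\tilde D)$ and $(\theta,D_{n+\ell})$ are within $o(1)$ in total variation.

Take $B\to\infty$ with $\delta B^2\to0$, and let $\psi'$ be $\psi_\theta$ clipped to $[-B,B]$ and then centred under $F_\theta$. Replacing $\psi_\theta$ by $\psi'$ changes $Z(D_{n-\ell})$ and $Z(D_{n+\ell})$ by $\op$, and hence also $Z(\tilde D)$. After this replacement, the contribution to $Z(\tilde D)$ of the draws from $\hat R$ has conditional mean at most $6\ell\chi/\sqrt n$ in absolute value, by Cauchy--Schwarz, and conditional variance at most $24\ell B^2/n$. The remaining entries make up $D_{n-\ell}$ with at most $4\ell$ final terms removed. Thus $Z(\tilde D)=Z(D_{n-\ell})+\op$, and
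\[
v_n(n+\ell)=\big\|\E[\bPhi\{Z(D_{n-\ell})\}\mid\tilde D]\big\|^2+o(1)\le v_n(n-\ell)+o(1).
\]

(b) For conditionally independent and identically distributed data, $I(\theta;X_{m+1}\mid D_m)$ is non-increasing in $m$. So $I(\theta;D_{n+\ell}\mid D_{n-\ell})\le2\ell I(\theta;D_n)/(n-\ell)$, which tends to zero if $\ell/\sqrt n\to\infty$ slowly. By Pinsker's inequality, the last $2\ell$ observations can be redrawn from their predictive distribution given $D_{n-\ell}$, independently of $\theta$, at a cost of $o(1)$ in total variation. Apply Lemma~\ref{lem:perturb}(a) to $q=\bPhi\{Z(D_{n-\ell})\}$.

(c) Split $[N,2N)$ into $O(N^{1/4})$ blocks of length $O(N^{3/4})$. For the block starting at $n_0$, let $e(m)=\|\E\{\bPhi(Z_{n_0})\mid D_m\}\|^2$. This is non-decreasing in $m$ and lies in $[0,1]$, so the sum of $e(n+\ell)-e(n-\ell)$ over the block is at most $2\ell$. For $n$ in the block, $\|Z(D_{n\pm\ell})-Z_{n_0}\|=O(N^{-1/8})$, and so $v_n(n\pm\ell)=e(n\pm\ell)+O(N^{-1/8})$. All the constants are universal. The average of $\{v_n(n+\ell)-v_n(n-\ell)\}_+$ over $[N,2N)$ is therefore $O(N^{-1/12})$, and Markov's inequality finishes the proof.
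\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the argument of Doob's consistency theorem. The measure $F_\theta$ is almost surely a measurable function of $(X_1,X_2,\ldots)$. By martingale convergence, any integer-valued measurable function $J$ of $F_\theta$ can therefore be guessed correctly from $D_k$ with probability tending to one. Take $k=\lfloor\sqrt n\rfloor$.

List the rational-valued simple functions on a countable algebra generating the Borel sets. They are dense in $L^2(F)$ for every $F$. Let $J$ be the first index at which the list comes within $\epsilon$ of $\psi_\theta$ in $L^2(F_\theta)$. Guessing $J$, and letting $\epsilon\to0$ slowly with $n$, gives $\hat\psi$. Uniform integrability is automatic for a fixed model, so (L) holds. Part (b) now follows from Theorem~\ref{thm:reduction} and Lemma~\ref{lem:stable}(c), applied with $N=2,4,8,\ldots$.

For (a), let $A_1\subseteq A_2\subseteq\cdots$ be sets of finite $\lambda$-measure covering the sample space. Consider the countable family of finite maxima of functions $q\,\Ind_{O\cap A_m}$, where $q>0$ is rational and $O$ belongs to a countable base. At each of its continuity points, the density of $F_\theta$ is the increasing limit of one sequence of such functions lying everywhere below it. Their integrals tend to one. After normalising, we have a countable list of probability measures which contains, for every $\theta$ and $\epsilon>0$, some $R\le(1+\epsilon)F_\theta$. The $\chi^2$ divergence of this $R$ from $F_\theta$ is at most $\epsilon$. Guessing the first such index, and again letting $\epsilon\to0$ slowly, gives the estimator required by Lemma~\ref{lem:stable}(a). Theorem~\ref{thm:reduction} then applies along all $n$.

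For the converse, use Lemma~\ref{lem:G} to choose finitely supported priors $\nu_j$ such that every member of $\mG$ is a limit law of $p_{\nu_j}(X)$. Draw $\vartheta_j\sim\nu_j$ independently and set
\begin{equation}
\theta=\sum_{j\ge1}\vartheta_j/\sqrt{n_j}, \label{eq:nest}
\end{equation}
with partial sums $\theta_j$. Choose the increasing integers $n_j$ recursively, so large that two things hold. First, $|\vartheta_j|(n_{j-1}/n_j)^{1/2}\le2^{-j}$. Second, the finitely valued $\theta_{j-1}$ can be guessed from $n_j$ observations of $N(\theta_j,1)$ with error probability at most $1/j$. At sample size $n_j$, replacing $\theta$ by $\theta_j$ changes both $Z_{n_j}$ and, in total variation, the distribution of the data by at most $2^{-j}$. After this replacement, and given $\theta_{j-1}$, the statistic $\sqrt{n_j}(\bar X-\theta_{j-1})=\vartheta_j+\xi$ is sufficient. By Lemma~\ref{lem:perturb}, the distance between the distributions of $P_{n_j}$ and $p_{\nu_j}(X)$ tends to zero.
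\end{proof}

\subsection{The error rate in the normal model}

Theorem~\ref{thm:size} is proved in the Appendix, but the reason for it is easily seen when the rejection region is a half-line $[x,\infty)$. Let $\bPhi(t)=\alpha$ and $z=x-\vartheta$. The condition $p_\nu(x)\le\alpha$ says that $\varphi(z)\{\bPhi(z)-\alpha\}$ has non-positive prior mean. Subtracting a multiple of this from the rejection probability gives
\[
\Prob(X\ge x)=\E\bPhi(z)\le\alpha-\E\left[\{\bPhi(z)-\alpha\}\left\{\frac{\varphi(z)}{\varphi(t)}-1\right\}\right].
\]
The two factors have the same sign unless $z<-t$. So an excess can come only from prior mass lying well inside the rejection region. There cannot be much of it, since otherwise the posterior would move there and the p-value nearby would no longer be small. The proof makes this quantitative for an arbitrary rejection region, by cutting it into blocks and using the constraint at both ends of each.

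\subsection{Two examples reaching the $2\alpha$ bound}

Neither hypothesis of Theorem~\ref{thm:main}(a) can simply be removed. Following \citet{rdl14}, let $\mP_{2\alpha}$ be the distribution with an atom of mass $2\alpha$ at $\alpha$ and density one on $[2\alpha,1]$.

\begin{proposition}\label{prop:rough}
Let $0<\alpha<1/2$. There are a model with uniformly bounded densities and a prior such that $\mP_{2\alpha}$ is a limit law of $P_n$, the discrepancy being the number of successes in $n$ Bernoulli trials.
\end{proposition}

Thus the exceptional sample sizes in Theorem~\ref{thm:main}(b) do occur, even for a statistic that does not involve the parameter. The construction is a kind of threshold secret sharing \citep{shamir79}. Each failure carries a clue about the success probability, and the clues become decipherable only when there are enough of them. When successes are unusually frequent there are too few clues. The model then cannot tell how extreme the data are, and the lowest $2\alpha$ of the p-values are pooled.

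\begin{proposition}\label{prop:quadratic}
Let $F_\theta=N(\theta,I_d)$ and $f_n=n|\bar X-\theta|^2$. For $0<\alpha<1/2$ and $\epsilon>0$, there are a dimension $d$ and a prior such that $\limsup_n\Prob(P_n\le\alpha)\ge2\alpha-\epsilon$.
\end{proposition}

Here the prior is built from a random code near the capacity of a Gaussian channel \citep{poltyrev94}, and $\theta$ can be decoded just when the noise is not too large. Both proofs are in the Appendix. Both realise the mechanism suggested by \citet{rdl14}, in which unusual data make the parameter harder to estimate.

\section{Growing models, latent variables and improper priors}\label{sec:ext}

Since Theorem~\ref{thm:reduction} allows the model to change with $n$, it yields statements that are uniform over models. In the following, the number of parameters may be far larger than the sample size.

\begin{corollary}\label{cor:uniform}
For $0<\alpha\le0.05$ and $\epsilon,\sigma>0$, there is an $N_0$ with the following property. Take any $N\ge N_0$, any model, any prior, and any function $T$ into $[0,1]$ whose variance under every $F_\theta$ is at least $\sigma^2$. Then the p-value for $f_n=\sum_iT(X_i)$ satisfies $\Prob(P_n\le\alpha)\le\alpha+\alpha^3+\epsilon$ for all but $\epsilon N$ of the sample sizes $n\in[N,2N)$.
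\end{corollary}

\begin{proof}
Otherwise there are counterexamples with $N\to\infty$. By Lemma~\ref{lem:stable}(c), we can pick from each a sample size violating the bound in such a way that (S) holds along the resulting sequence. The function $\psi_\theta$, which is $T$ standardised, is uniformly bounded. It is consistently estimated using the mean and variance of a pilot sample, and \eqref{eq:linear} follows from the Berry--Esseen theorem. So (L) holds too, and Theorems~\ref{thm:size} and~\ref{thm:reduction} give a contradiction.
\end{proof}

In a hierarchical model, the discrepancy often involves a latent variable for each unit, and these are never estimated consistently. Let the pairs $(b_i,X_i)$ be independent and identically distributed given $\theta$, with only the $X_i\sim F_\theta$ observed. Let $f_n=\sum_iu(X_i,b_i,\theta)$, and draw the replicate $X_i^*$ given $(b_i,\theta)$. The p-value now averages over the posterior of $(\theta,b_1,\ldots,b_n)$. Assume that $s_\theta^2=\E\{\var(u\mid b,\theta)\mid\theta\}$ is positive and finite, and define
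\[
\gamma=\{u-\E(u\mid b,\theta)\}/s_\theta,\qquad\omega_\theta(x)=\E(\gamma\mid X=x,\theta).
\]

\begin{corollary}\label{cor:latent}
If $\omega_\theta(x)$ is a measurable function of $(F_\theta,x)$, then parts (a) and (b) of Theorem~\ref{thm:main}, and Corollary~\ref{cor:size}, hold for this p-value.
\end{corollary}

\begin{proof}
Put $\rho_\theta^2=1-F_\theta\omega_\theta^2\ge0$. Apply Lindeberg's theorem twice, its conditions holding almost surely by the law of large numbers. Given $\theta$ and the $b_i$, the replicated sum $n^{-1/2}\sum\gamma_i^*$ is asymptotically standard normal. Given $\theta$ and the $X_i$, the sum $n^{-1/2}\sum\{\gamma_i-\omega_\theta(X_i)\}$ is asymptotically $N(0,\rho_\theta^2)$. Hence
\begin{equation}
P_n=\E\Big[\bPhi\Big\{n^{-1/2}\sum_i\omega_\theta(X_i)+\rho_\theta\xi\Big\}\Bigm|D_n\Big]+\op. \label{eq:latent}
\end{equation}
Now attach to each $X_i$ an observation $V_i\sim N(\eta,1)$, where $\eta\sim N(0,1)$, all independently of the original model. In the enlarged model, the discrepancy $\sum_i\{\omega_\theta(X_i)+\rho_\theta(V_i-\eta)\}$ is asymptotically linear. A posteriori, $\sqrt n(\bar V-\eta)$ is independent of $\theta$ and asymptotically standard normal, so the new p-value also satisfies \eqref{eq:latent}. The enlarged model has continuous densities if the original does, and Theorem~\ref{thm:main} applies to it.
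\end{proof}

Lastly, $\theta$ need not be drawn from the prior used in the analysis. This gives a frequency guarantee for improper priors, a case that \citet{rdl14} left aside.

\begin{corollary}\label{cor:improper}
Suppose that the model has continuous densities, jointly measurable in $(\theta,x)$, and that the discrepancy is asymptotically linear. Compute $P_n$ from a $\sigma$-finite prior $\pi$, but draw $\theta$ from any probability measure $\pi'\ll\pi$. If the posterior is almost surely proper after some fixed number $k$ of observations, then every limit law of $P_n$ belongs to $\mG$.
\end{corollary}

\begin{proof}
Let $\mu'$ be the actual distribution of $(\theta,X_1,X_2,\ldots)$. Define $\mu$ by drawing $D_k$ as under $\mu'$, then $\theta$ from $\pi(\cdot\mid D_k)$, and then the remaining observations from $F_\theta$. For $n\ge k$, the posterior under $\mu$ is the one used to compute $P_n$. Also $\mu'\ll\mu\ll\pi(\rd\theta)F_\theta^\infty$. So \eqref{eq:linear} holds under $\mu$, and $P_n=\E_\mu\{\bPhi(Z_n)\mid D_n\}+\op$ under $\mu$, and hence under $\mu'$. By the theorem of \citet{blackwell62}, the conditional distributions of $(X_1,X_2,\ldots)$ given $D_n$ under $\mu$ and $\mu'$ merge in total variation, $\mu'$-almost surely. The variable $Z_n$ is a function of this sequence, because $F_\theta$ is. Thus $P_n$ differs by $\op$ from the p-value computed under $\pi'$, to which Theorem~\ref{thm:main}(a) applies.
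\end{proof}

\section{Discussion}

The convex order describes what a posterior predictive p-value can do when the model and the test are unrestricted. For tests based on averages in large samples, the much smaller family $\mG$ takes its place. Making the model more complex does not enlarge this family, since all of it is already obtained with one normal mean. In this setting there is no reason to double the p-value: a nominal level of $1\%$ is exceeded, asymptotically, by at most $10^{-6}$.

The results also locate the exceptions. By Theorem~\ref{thm:reduction}, a linear test can leave $\mG$ only at a sample size where little more than $\sqrt n$ further observations would change its variance appreciably. Proposition~\ref{prop:quadratic} shows that for quadratic discrepancies no bound better than $2\alpha$ holds across all priors and dimensions, so any improvement there must restrict one or the other.

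Nothing here guarantees power. The family $\mG$ contains the point mass at $1/2$, and the calibrated alternatives of \citet{bayarri00} and \citet{hjort06} remain relevant for that reason. We have also not determined $c(\alpha)$ exactly, nor whether the reduction extends to dependent data, where deleting observations disturbs the model.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:size}: upper bounds]
Let $\bPhi(t)=\alpha$ with $t\ge1.64$, which covers $\alpha\le0.0505$. Put
\[
r(z)=\varphi(z)/\varphi(t),\qquad k(z)=r(z)\{\bPhi(z)-\alpha\}.
\]
We use the standard facts that $M(z)=\bPhi(z)/\varphi(z)$ is decreasing and that, for $z>0$, $M(z)>z/(1+z^2)$, so that $zM(z)$ is increasing. There are two choices of constants:
\begin{enumerate}
\item[(I)] $s=0.85$ and $\beta=1/2$;
\item[(II)] $s=\gamma t$ and $\beta=1/3$, with $0<\gamma<1/\sqrt2$ fixed and $t$ sufficiently large.
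\end{enumerate}
Let $L=t+s$ and $\kappa=r(t+L)$. In both cases $2.49\le L\le2t$, $r(s)\ge2$ and $\kappa<0.00076$. We prove that, for every prior $\nu$,
\begin{equation}
\Prob\{p_\nu(X)\le\alpha\}\le\alpha\{1+2.1\,r(2t+s)+0.035\,r(t/\beta)\}. \label{eq:bound}
\end{equation}

It suffices to bound $\Prob(X\in A)$ for a non-empty compact set $A$ on which $p_\nu\le\alpha$. For $x\in A$ we have $\int k(x-\vartheta)\nu(\rd\vartheta)\le0$. Let $x_1=\min A$ and, for as long as possible, define
\[
y_j=\max\{A\cap[x_j,x_j+L]\},\qquad x_{j+1}=\min\{A\cap[x_j+L,\infty)\}.
\]
The finitely many intervals $[x_j,y_j]$ cover $A$ and have their endpoints in $A$. Writing $z_j=x_j-\vartheta$ and $w_j=y_j-\vartheta$, we get
\[
\Prob(X\in A)\le\int\sum_j\{u(z_j)+v(w_j)\}\,\nu(\rd\vartheta),
\]
where
\[
u(z)=\bPhi(z)-k(z)=\alpha-\{\bPhi(z)-\alpha\}\{r(z)-1\},\qquad v(w)=-\bPhi(w)-\beta k(w).
\]
Note that $u(z)\le\alpha$ for $z\ge-t$. We bound the sum for each $\vartheta$, using only $z_j\le w_j\le z_j+L\le z_{j+1}$.

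\emph{Step 1: a block $[z,w]$ with $w\le t$ has $u(z)+v(w)\le0$.} If $z\ge-t$, this follows from $u(z)\le\alpha$ and $v(w)\le-\alpha$. If $z<-t$, then $y=s-w>0$ and $z\ge-t-y$. Since $r(z)\le1$,
\[
\Phi(z)+k(z)\ge(1-\alpha)r(z)\ge\Phi(t)e^{-ty-y^2/2}=:a(w).
\]
So it is enough to show that
\begin{equation}
\Phi(w)\le a(w)+\beta k(w),\qquad w\le s. \label{eq:check}
\end{equation}
The ratio $k(w)/\Phi(w)=\{\bPhi(w)-\alpha\}/\{\varphi(t)M(-w)\}$ is decreasing on $w<t$. In case (II), $k(s)=\exp[\{1-2\gamma^2+o(1)\}t^2/2]\to\infty$, which proves \eqref{eq:check}. In case (I), start with $t=1.64$, where the following bounds hold.
\[
\begin{array}{l|cccc}
w&0.25&0.50&0.70&0.85\\\hline
\Phi(w)\le&0.599&0.692&0.759&0.803\\
a(w)\ge&0.296&0.502&0.733&0.949\\
\beta k(w)\ge&0.652&0.436&0.287&0.196
\end{array}
\]
The first column gives $\beta k\ge\Phi$ on $w\le0.25$. This persists for larger $t$, because $k(w)$ increases with $t$. On each of the three intervals $[w',w'']$ between columns, $a$ and $\Phi$ increase, $k$ decreases, and the table gives $\Phi(w'')\le a(w')+\beta k(w'')$. To pass to larger $t$ on $[0.25,0.85]$, observe that
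\[
\frac{\partial}{\partial t}\{a(w)+\beta k(w)\}\ge-ye^{-ty}+t\beta k(w)\ge-\frac1{et}+0.196\,t>0 .
\]

\emph{Step 2: left ends of the remaining blocks.} Let $z$ be the left end of the first block with $w_j>t$. Then $z>-s$, so the later left ends exceed $t$. For $x\ge t$ we have $u(x)\le\bPhi(x)+\alpha r(x)\le2\alpha r(x)$ and $r(x+L)\le\kappa r(x)$. The remaining blocks therefore satisfy
\[
\sum u(z_j)\le U:=u(z)+\frac{2\alpha\,r(z+L)}{1-\kappa}.
\]
We claim that $U\le\alpha(1+2.1\kappa)$. Put $\kappa'=2\kappa/(1-\kappa)$.
\begin{itemize}
\item If $z\ge t$, then $U\le\alpha(1+\kappa')$.
\item If $-s<z<0$, then $u(z)\le\alpha-(1/2-\alpha)$ and $r(z+L)\le1$, so $U\le\alpha$.
\item If $0\le z<t$, let $\rho=r(z)>1$. Then $\bPhi(z)\ge\alpha\rho$, so $u(z)\le\alpha-\alpha(\rho-1)^2$. Also
\[
r(z+L)=\rho e^{-Lz-L^2/2}=\kappa\rho e^{L(t-z)}\le\kappa\rho^5,
\]
because $\rho\ge e^{t(t-z)/2}$ and $L\le2t$. When $\rho>1.4$, the first expression shows that the second term of $U$ is at most $0.1\alpha\rho\le\alpha(\rho-1)^2$, so $U\le\alpha$. When $\rho\le1.4$, we have $\rho^5\le1+11(\rho-1)$, and
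\[
U/\alpha\le1+\kappa'+11\kappa'(\rho-1)-(\rho-1)^2\le1+\kappa'+(5.5\kappa')^2\le1+2.1\kappa.
\]
\end{itemize}

\emph{Step 3: right ends of the remaining blocks.} For $w>t$ we have $\bPhi(w)\ge\alpha r(w)t/w$, so $v(w)\le\alpha r(w)(\beta-t/w)$. This is positive only when $w>w_*=t/\beta$. At $w=w_*+x$ with $x>0$, it is at most
\[
\alpha\beta r(w_*)\,xe^{-w_*x}/w_*\le\alpha\beta r(w_*)/(ew_*^2).
\]
Since $w_{j+2}\ge w_j+L$, the right ends beyond $w_*$ form two sequences with spacing at least $L$. Use the last bound for the first term of each, and $v\le\alpha\beta r$ for the others. As $w_*\ge3.28$,
\[
\sum v(w_j)\le2\alpha\beta r(w_*)\left(\frac1{ew_*^2}+\frac\kappa{1-\kappa}\right)\le0.035\,\alpha r(w_*).
\]
This proves \eqref{eq:bound}.

In case (I) at $t=1.64$, we have $r(2t+s)\le0.30\,\alpha^2$ and $r(2t)\le7\alpha^2$. Both ratios to $\alpha^2$ decrease with $t$, since their logarithmic derivatives are at most $-3t+2(t+1/t)<0$. So the right side of \eqref{eq:bound} is at most $\alpha+0.875\,\alpha^3$. In case (II), it is $\alpha+\alpha^{(2+\gamma)^2+o(1)}+\alpha^{9+o(1)}$. The right side of \eqref{eq:bound} is continuous in $\alpha$, so applying the bound at levels decreasing to $\alpha$ extends it to all of $\mG$. This proves (a). Letting $\gamma\uparrow1/\sqrt2$, so that $(2+\gamma)^2\to9/2+2\sqrt2$, proves the upper bound in (c).
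\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}: lower bounds]
Let $\bPhi(t)=\alpha<1/2$. Give the points $0$ and $a=2t+1$ prior masses in the ratio $1:\epsilon$, and let $\Lambda(x)=e^{ax-a^2/2}$. Then $p_\nu(x)\le\alpha$ if and only if
\begin{equation}
\epsilon\Lambda(x)\{\bPhi(x-a)-\alpha\}\le\alpha-\bPhi(x). \label{eq:twopoint}
\end{equation}
First fix $\alpha$ and let $\epsilon\to0$. Put $b=\bPhi(t-a)-\alpha>0$. The function $\Lambda(x)\bPhi(x-a)$ is bounded, and $\Lambda(t)=e^{-a/2}$. So \eqref{eq:twopoint} holds on a half-line $[x_\epsilon,\infty)$ with $\bPhi(x_\epsilon)=\alpha-\epsilon be^{-a/2}+o(\epsilon)$. This half-line has probability
\[
\frac{\bPhi(x_\epsilon)+\epsilon\bPhi(x_\epsilon-a)}{1+\epsilon}=\alpha+\epsilon b(1-e^{-a/2})+o(\epsilon),
\]
which proves (b).

Now fix $\gamma\in(1/\sqrt2,1)$, let $t\to\infty$, and set
\[
x_1=a+\gamma t,\qquad\epsilon=\frac{\alpha}{2\Lambda(x_1)\bPhi(\gamma t)}=\alpha^{(2+\gamma)^2+1-2\gamma^2+o(1)}.
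\]
The function $\Lambda(x)\bPhi(x-a)$ increases on $x\le x_1$, because the normal hazard rate at $\gamma t$ is less than $a$. So on $[t+1,x_1]$ the left side of \eqref{eq:twopoint} is at most $\alpha/2$, while the right side is at least $\alpha/2$. Define $x_0$ by $\bPhi(x_0)=\alpha-\epsilon/2$. Then $x_0-t\to0$ and $\Lambda(x_0)\to0$. For large $t$, the inequality $\epsilon\Lambda(x)\le\alpha-\bPhi(x)$ holds at $x_0$ and at $t+1$. It also holds in between, as its left side is convex and its right side concave. Thus \eqref{eq:twopoint} holds on $[x_0,x_1]$. Under $\vartheta=a$ this interval has probability tending to one, and $\bPhi(x_1)=\alpha^{(2+\gamma)^2+o(1)}=o(\epsilon)$. Therefore
\[
c(\alpha)\ge\frac{\alpha-\epsilon/2+\epsilon-o(\epsilon)}{1+\epsilon}=\alpha+\{1/2-o(1)\}\epsilon .
\]
Letting $\gamma\downarrow1/\sqrt2$ completes (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
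We choose increasing integers $q_1,n_1,q_2,n_2,\ldots$ in that order. With $n_0=1$, they satisfy $q_j\ge2^{j+1}n_{j-1}$ and $j/\sqrt{n_j}\le2^{-j-2}/n_{j-1}$, and $n_j$ is otherwise as large as the argument requires.

Let the $\vartheta_j$ be independent and uniform on $\{i/j:i=-j^2,\ldots,j^2\}$. Put $p=1/2+\sum_j\vartheta_j/\sqrt{n_j}$, with partial sums $p_j$, all of which lie in $[1/4,3/4]$. Let $\bPhi(z)=2\alpha$ and
\[
\sigma_j^2=p_{j-1}(1-p_{j-1}),\qquad d_j=n_j(1-p_j)-z\sigma_j\sqrt{n_j},\qquad M_j=\lceil(1-1/q_j)^{-d_j}\rceil.
\]
Given the $\vartheta_j$, draw each $b_j$ independently and uniformly from $\{1,\ldots,M_j\}$. The parameter is $\theta=(\vartheta_j,b_j)_{j\ge1}$.

An observation is $(T,W^1,W^2,\ldots)$. Here $T$ is Bernoulli with mean $p$, and each $W^j$ is an infinite sequence of symbols. Given $T$, all the symbols are independent, and those of $W^j$ are uniform on $\{1,\ldots,q_j\}$, with one exception: when $T=0$, the symbol in position $b_j$ of $W^j$ is uniform on $\{2,\ldots,q_j\}$. The density with respect to the uniform product measure is at most $2\prod_j(1-1/q_j)^{-1}\le4$. The discrepancy is $\sum_iT_i$.

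Consider the sample size $n=n_j$. Replacing $p$ by $p_j$ and making $W^i$ uniform for $i>j$ costs at most $2^{-j}$ in total variation, and changes $Z_n$ by $O(2^{-j})$. By Lemma~\ref{lem:perturb}(a) we may do so. Now let $n_j\to\infty$ with the earlier choices fixed. The finitely valued $(p_{j-1},b_1,\ldots,b_{j-1})$ can be recovered from the data with probability tending to one, so by Lemma~\ref{lem:perturb}(b) we may treat it as known. Then $W^1,\ldots,W^{j-1}$ carry no further information. Drop the index $j$ from $q_j,\sigma_j,d_j,M_j$ and $W^j$. Let $m$ be the number of failures and $Z=\{n(1-p_j)-m\}/(\sigma\sqrt n)$. Then $Z$ is asymptotically standard normal, $Q_n=\bPhi(Z)+\op$, and
\[
m-d=\sigma\sqrt n\,(z-Z).
\]
Say that a position \emph{survives} if $W$ avoids the symbol $1$ there in all $m$ failures. Position $b_j$ survives, and the others do so independently with probability $(1-1/q)^m$. Write the first surviving position as $(1-1/q)^{-\hat d}$. Fix $\epsilon>0$.

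If $Z<z-\epsilon$, the expected number of other survivors up to $M$ is at most $2(1-1/q)^{m-d}\to0$. So with probability tending to one the first survivor is $b_j$, and $\hat d=d+O_{\mathrm P}(q)$. The possible values of $d$ are $\sqrt n/j$ apart, so the data determine $\vartheta_j$, and hence $Z$.

If $Z>z+\epsilon$, condition on $\vartheta_j$ and the $T_i$. The density of the $W$'s with respect to the uniform distribution is the number of survivors up to $M$, divided by $M(1-1/q)^m$. Under the uniform distribution this has variance at most $(1-1/q)^{d-m}\to0$. So the $W$'s are asymptotically uniform in total variation, whatever $\vartheta_j$ is. In particular, $\hat d=m+O_{\mathrm P}(q)$.

Comparing $m-\hat d$ with $n^{1/4}$ therefore reveals which case holds. As $\epsilon$ is arbitrary, Lemma~\ref{lem:perturb} gives
\[
P_n=\Ind(Z<z)\,\bPhi(Z)+\Ind(Z\ge z)\E\{\bPhi(Z)\mid m,Z\ge z\}+\op .
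\]
Given $m$, the variable $Z$ lies on $2j^2+1$ consecutive points of a lattice with spacing $1/(j\sigma)$. By the local limit theorem, their weights are asymptotically proportional to $\varphi$. With probability tending to one as $j\to\infty$, these points span $[-\sqrt j,\sqrt j]$. So, if the $n_j$ are large enough, the conditional expectation tends in probability to $\E\{\bPhi(\xi)\mid\xi\ge z\}=\alpha$. Hence the distribution of $P_{n_j}$ tends to $\mP_{2\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
First take one observation $X=\vartheta+Z$, with $Z\sim N(0,I_d)$. Choose $\alpha'\in(0,\alpha)$ with $2\alpha'>2\alpha-\epsilon$. Let $R^2$ be the upper $2\alpha'$ quantile of $\chi^2_d$, and put
\[
S(z)=\Prob(\chi_d^2\ge|z|^2),\qquad w(z)=e^{(R^2-|z|^2)/2},\qquad\kappa=(2\pi)^{-d/2}e^{-R^2/2},
\]
so that $\kappa w$ is the density of $Z$. Scatter $M$ points independently and uniformly in a cube of volume $M/\kappa$, and let the prior be uniform on them. As $M\to\infty$, the differences between $X$ and the points other than $\vartheta$ converge to a Poisson process $\Pi$ of intensity $\kappa$, independent of $Z$. Their intensity never exceeds $\kappa$, and $w$ is integrable. So, averaging over the points, the p-value converges in distribution to
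\[
\frac{w(Z)S(Z)+\sum_{z\in\Pi}w(z)S(z)}{w(Z)+\sum_{z\in\Pi}w(z)}.
\]
Now let $d\to\infty$ and put $s=d^{1/4}$. The expected number of points of $\Pi$ with $|z|^2<R^2-s$ is at most $e^{-s/2}$. The expected total weight of the points with $|z|^2$ within $s$ of $R^2$ is $\Prob(|\chi_d^2-R^2|\le s)\to0$. Over the remaining points, the sums of $wS$ and of $w$ have means tending to $2\alpha'^2$ and $2\alpha'$, and variances at most $e^{-s/2}$. On the event $|Z|^2>R^2+s$, whose probability tends to $2\alpha'$, we have $w(Z)\le e^{-s/2}$, so the ratio tends in probability to $\alpha'$.

Hence, for some $d$ and some finitely supported prior $\nu$, the p-value is strictly below $\alpha$ with probability at least $2\alpha-\epsilon$. Use the prior \eqref{eq:nest} in $\R^d$, with every $\vartheta_j$ drawn from $\nu$. Since $S$ is Lipschitz, the argument given there shows that the distribution of this p-value is a limit law of $P_n$. The portmanteau theorem completes the proof.
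\end{proof}

\end{document}
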